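\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.5cm,width=16cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainTheorem}{Theorem 1}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ce}{\mathbb C}
\newcommand{\er}{\mathbb R}
\newcommand{\liea}{\mathfrak a}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lieu}{\mathfrak u}
\newcommand{\N}{\mathcal N}

\title[Density of closed orbits]{An elementary proof of the density of closed
orbits in real reductive representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

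\begin{abstract}
St\"otzel showed that if the union of the closed orbits of a real reductive
representation has an interior point, then it contains a non-empty real Zariski
open set, and that the same holds relative to any subspace. We give a short
self-contained proof which uses only linear algebra and calculus.
\end{abstract}

\maketitle

\section{Introduction}

Let $U^\ce$ be a complex reductive group and let $G$ be a closed real subgroup
which has finitely many components and is stable under the Cartan involution. A
\emph{real reductive representation} of $G$ is a $G$-invariant real subspace $V$
of a finite dimensional holomorphic representation $\hat V$ of $U^\ce$. We write
$V_c$ for the union of the closed $G$-orbits in $V$. The purpose of this note is
to give a simple proof of the following theorem of St\"otzel (\cite{St}).

\begin{mainTheorem}
Let $W$ be a subspace of a real reductive representation $V$, and suppose that
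$V_c\cap W$ has an interior point relative to $W$. Then there is a non-empty real
Zariski open subset $\mathcal U$ of $W$ with $\mathcal U\subset V_c$. Hence
$V_c\cap W$ is dense in $W$. For $G$-invariant $W$ one can take $\mathcal U$ to be
$G$-invariant.
\end{mainTheorem}

For complex reductive groups there is a classical argument, see for example
\cite[Section~3]{Wa}. An invariant polynomial separates a closed orbit of maximal
dimension from all orbits of smaller dimension, and the orbits on which it does
not vanish are closed. A theorem of Birkes (\cite{Bi}) carries this over to real
forms. But the group in Theorem~1 need not be algebraic, and invariants may be
missing. For the action $t\cdot(x,y)=(e^tx,e^{-\sqrt2\,t}y)$ of $\er$ on $\er^2$,
all orbits with $xy\neq0$ are closed, while every invariant polynomial is
constant.

The proof in \cite{St}, the only one we know in this generality, enlarges the
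center of $G$ to obtain a real form and then studies a shifted moment map on
complex projective space. It rests on the theory of minimal vectors and
semistable points (\cite{RS}, \cite{HSchw}), on Luna's stratification
(\cite{Lu}), on the Zariski openness of shifted semistable sets (\cite{HM}), and
on the algebraicity of the nullcone (\cite{HSchue}).

We assume none of these results, and we neither complexify $G$ nor split off its
center. As in the proofs just described, we consider the maximal dimension $n$ of
an orbit which meets $W$. The $n\times n$ minors of the infinitesimal action at
$w$ form an equivariant polynomial map $F(w)$. The main observation is that, for
$w\in W$ and $n\geq1$,
\[
G\cdot w\text{ is closed of dimension }n
\iff
F(w)\otimes w^{\otimes m}\text{ is outside the nullcone for some }m.
\]
So the theorem follows once nullcones are known to be real algebraic. This fact
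is due to Heinzner and Sch\"utzdeller (\cite[Lemma~7.1]{HSchue}), who use the
invariant theory of the complexified semisimple part of $G$. B\"ohm and Lafuente
point out in the introduction of \cite{BL} that their elementary methods do not
show that the complement of the nullcone is empty or dense. We obtain equations
for the nullcone directly, by projecting a high tensor power onto an eigenspace
of the Casimir operator. The eigenvalue is small but is allowed to be non-zero,
which is why the lack of invariants does no harm.

The idea behind this step, that high tensor powers of a vector concentrate near
its moment map value, is known for complex groups. The closest treatment is that
of Franks and Walter (\cite{FW}), who determine the asymptotics of the invariant
part of a tensor power. Here a second moment computation is enough.

\section{Real reductive representations}

The group $G$ has a Cartan decomposition $G=K\exp(\liep)$,
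$\lieg=\liek\oplus\liep$, where $K=G\cap U$ is compact and
$\liep=\lieg\cap\mathrm i\lieu$. The real part of a $U$-invariant Hermitian
product on $\hat V$ gives an inner product on $V$ for which $K$ acts by orthogonal
and $\liep$ by symmetric operators. We replace $G$, $K$ and $\liep$ by their images
under the representation on $V$. Since the polar decomposition of $\GL(V)$ is a
homeomorphism, $G=K\exp(\liep)$ is then a closed subgroup of $\GL(V)$. Its Lie
algebra is stable under transposition, and we give it the inner product
$\tr(\xi\eta^T)$.

By a \emph{Euclidean $G$-module} we mean a finite dimensional real representation
of $G$ with an inner product for which $K$ acts by orthogonal and $\liep$ by
symmetric operators. On such a module $\xi^T$ acts as the adjoint of
$\xi\in\lieg$. Both $V$ and $\lieg$ are Euclidean $G$-modules, and the class is
stable under duals, tensor products and exterior powers.

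Fix a maximal abelian subspace $\liea$ of $\liep$. We recall the usual proof of
\begin{equation}\label{eq:KAK}
G=K\exp(\liea)K.
\end{equation}
Choose $\alpha\in\liea$ on which the distinct weights of $\liea$ in $V$ take
distinct values. Given a $K$-orbit in $\liep$, let $\xi$ maximize $\tr(\xi\alpha)$
on it. Then $\tr(\eta[\xi,\alpha])=\tr([\eta,\xi]\alpha)=0$ for all $\eta\in\liek$,
so $[\xi,\alpha]\in\liek$ is zero. Thus $\xi$ preserves the weight spaces, commutes
with $\liea$ and lies in $\liea$. Hence $\liep=\Ad(K)\liea$, which
gives~\eqref{eq:KAK}.

\section{Equations for the nullcone}

Let $E$ be a Euclidean $G$-module. Its \emph{nullcone} is the $G$-invariant set
$\N(E):=\{z\in E;\ 0\in\overline{G\cdot z}\}$. We begin with the Hilbert--Mumford
criterion, with a uniform bound. The use of \eqref{eq:KAK} in its proof goes back
to Richardson (see \cite{Bi}), and the bound corresponds to the weight margin of
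\cite{BFG}.

\begin{lemma}\label{lemma:HM}
There is a constant $C$ with the following property. For each $z\in\N(E)$ there is
a $\xi\in\liep$ with $|\xi|\leq C$ such that $z$ is a sum of eigenvectors of $\xi$
with eigenvalues $\leq-1$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be an orthonormal basis of $E$ consisting of weight vectors for
$\liea$, with weights $\lambda_1,\dots,\lambda_d$. For each
$I\subset\{1,\dots,d\}$ for which the system $\lambda_i(\alpha)\leq-1$, $i\in I$,
has a solution in $\liea$, fix one solution $\alpha_I$. Let $C$ be the largest of
the finitely many numbers $|\alpha_I|$.

Let $z\in\N(E)$. By \eqref{eq:KAK} there are $\beta_j\in\liea$ and $k_j\in K$ with
$\exp(\beta_j)k_jz\to0$, and we may assume $k_j\to k\in K$. Put
$I:=\{i;\ \langle kz,e_i\rangle\neq0\}$. Since
$e^{\lambda_i(\beta_j)}\langle k_jz,e_i\rangle\to0$, we have
$\lambda_i(\beta_j)\to-\infty$ for all $i\in I$. So $\alpha_I$ is defined, and we
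take $\xi:=k^{-1}\alpha_Ik$.
\end{proof}

Both parts of the next proposition are known (see \cite{KN}, \cite{RS} for the
first and \cite{HSchue} for the second). One construction proves them together.

\begin{proposition}\label{prop:nullcone}
Let $E$ be a Euclidean $G$-module.
\begin{enumerate}
\item If $u\in E\setminus\{0\}$ is orthogonal to $\lieg\cdot u$, then
$u\notin\N(E)$.
\item $\N(E)$ is a real algebraic subset of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) we construct a $G$-equivariant homogeneous polynomial map $P$ which
vanishes on $\N(E)$ but not at $u$. We may assume $|u|=1$. Let $(\xi_i)$ be an
orthonormal basis of $\lieg$, put $b:=\sum_i|\xi_iu|^2$, and fix an integer
$N>C^2b$, with $C$ as in Lemma~\ref{lemma:HM}.

Let $\rho$ denote the action of $\lieg$ on $E^{\otimes N}$ and consider the Casimir
operator $\Delta:=\sum_i\rho(\xi_i^T)\rho(\xi_i)$. It commutes with $G$, because
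$(\xi_i^T)$ and $(\xi_i)$ are dual bases for the $\Ad(G)$-invariant form
$\tr(\xi\eta)$. It is symmetric, and
$\langle\Delta y,y\rangle=\sum_i|\rho(\xi_i)y|^2$. As $\xi_iu\perp u$, the $N$
summands $u\otimes\dots\otimes\xi_iu\otimes\dots\otimes u$ of
$\rho(\xi_i)u^{\otimes N}$ are pairwise orthogonal. Therefore
\[
\langle\Delta u^{\otimes N},u^{\otimes N}\rangle=Nb.
\]
So the unit vector $u^{\otimes N}$ has a non-zero component in an eigenspace $L$ of
$\Delta$ with eigenvalue at most $Nb$. The orthogonal projection $\Pi$ onto $L$
commutes with $G$. Thus $P(z):=\Pi(z^{\otimes N})$ is $G$-equivariant, and
$P(u)\neq0$.

Now let $z\in\N(E)$ and choose $\xi$ by Lemma~\ref{lemma:HM}. Then $z^{\otimes N}$
is a sum of eigenvectors of $\rho(\xi)$ with eigenvalues $\leq-N$. But $\rho(\xi)$
has no such eigenvalue on $L$, since the Cauchy--Schwarz inequality gives
\[
|\rho(\xi)y|^2\leq|\xi|^2\sum_i|\rho(\xi_i)y|^2\leq C^2Nb\,|y|^2<N^2|y|^2
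\qquad\text{for }y\in L\setminus\{0\}.
\]
Since $\Pi$ commutes with $\rho(\xi)$, we get $P(z)=0$. This proves (1).

For (2), let $z\notin\N(E)$ and let $u$ be a shortest vector in
$\overline{G\cdot z}$. Then $u\neq0$ and $u\perp\lieg\cdot u$, so we have a map $P$
as above. The algebraic set $P^{-1}(0)$ contains $\N(E)$. It is closed and
$G$-invariant and does not contain $u$, so it does not contain $z$. Hence $\N(E)$
is an intersection of algebraic sets.
\end{proof}

\section{Closed orbits of a given dimension}

For $x\in V$ define $\sigma_x\colon\lieg\to V$ by $\sigma_x(\xi)=\xi x$. Its kernel
is the isotropy algebra $\lieg_x$ and its rank is $\dim G\cdot x$. Throughout this
section $n\geq1$ is fixed. It is known that a non-closed orbit has an orbit of
smaller dimension in its closure (\cite{HSchw}). We give a direct proof.

\begin{lemma}\label{lemma:dimension}
If $\dim G\cdot v=n$ and all orbits in $\overline{G\cdot v}$ have dimension at
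least $n$, then $G\cdot v$ is closed.
\end{lemma}

\begin{proof}
Let $B\subset V$ be a closed ball around $0$ of radius $R\geq|v|$. It suffices to
show that $G\cdot v\cap B$ is compact. The $n$-th largest singular value of
$\sigma_x$ is continuous in $x$ and positive on the compact set
$\overline{G\cdot v}\cap B$. So there is a $\delta>0$ with
\begin{equation}\label{eq:delta}
|\eta x|\geq\delta|\eta|
\qquad\text{for all }x\in G\cdot v\cap B\text{ and }\eta\in\lieg_x^\perp.
\end{equation}

Suppose that $k\exp(\xi)v\in B$, where $k\in K$ and $\xi\in\liep$. Consider the
path $x(t):=\exp(t\xi)v$, $0\leq t\leq1$. In an orthonormal eigenbasis of $\xi$ its
coordinates have the form $e^{\lambda_it}v_i$. Hence $|x(t)|^2$ is convex and the
path stays in $B$. Each coordinate is monotone, so the length of the path is at
most $2R\dim V$.

Let $\eta(t)$ be the orthogonal projection of $\xi$ to $\lieg_{x(t)}^\perp$. It is
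continuous in $t$ because $\lieg_{x(t)}=\Ad(\exp t\xi)\lieg_v$. We have
$x'=\eta x$, and \eqref{eq:delta} gives
$\int_0^1|\eta|\,dt\leq\ell:=2R\dim V/\delta$. The solution of $h'=\eta h$,
$h(0)=1$, is a path in $G$, and $h(t)v=x(t)$ by uniqueness. By Gronwall's
inequality $h(1)$ and $h(1)^{-1}$ have operator norm at most $e^\ell$. Thus
$k\exp(\xi)v=kh(1)v\in Q\cdot v$, where
\[
Q:=\{g\in G;\ \|g\|\leq e^\ell,\ \|g^{-1}\|\leq e^\ell\}.
\]
The set $Q$ is compact and independent of $k$ and $\xi$. So
$G\cdot v\cap B=Q\cdot v\cap B$ is compact.
\end{proof}

For $m\geq1$ we define polynomial maps from $V$ to Euclidean $G$-modules by
\begin{align*}
F(x)&:=\Lambda^n\sigma_x\in\Hom(\Lambda^n\lieg,\Lambda^nV),\\
\Phi_m(x)&:=F(x)\otimes x^{\otimes m}\in
E_m:=\Hom(\Lambda^n\lieg,\Lambda^nV)\otimes V^{\otimes m}.
\end{align*}
They are $G$-equivariant since $\sigma_{gx}=g\circ\sigma_x\circ\Ad(g)^{-1}$. We
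have $F(x)\neq0$ if and only if $\dim G\cdot x\geq n$.

\begin{proposition}\label{prop:criterion}
Let $v\in V$ with $\dim G\cdot v\leq n$. Then $G\cdot v$ is closed and of dimension
$n$ if and only if $\Phi_m(v)\notin\N(E_m)$ for some $m\geq1$.
\end{proposition}

\begin{proof}
Suppose that $\Phi_m(v)\notin\N(E_m)$. Since $\Phi_m$ maps $\overline{G\cdot v}$
into $\overline{G\cdot\Phi_m(v)}$, the map $F$ has no zero on
$\overline{G\cdot v}$. So $G\cdot v$ has dimension $n$ and is closed by
Lemma~\ref{lemma:dimension}.

Conversely, let $G\cdot v$ be closed and of dimension $n$. Then $v\neq0$, the set
$X:=\{x\in G\cdot v;\ |x|\leq2|v|\}$ is compact, and $c:=\min_X|F|$ is positive.
Choose $m$ with $2^mc>|F(v)|$. For $x\in X$ with $|x|=2|v|$ we have
\[
|\Phi_m(x)|=|F(x)|\,|x|^m\geq2^mc\,|v|^m>|\Phi_m(v)|.
\]
So the minimum of $|\Phi_m|$ on $X$ is attained at a point $x$ with $|x|<2|v|$. Put
$u:=\Phi_m(x)\neq0$. For every $\xi\in\lieg$ the point $\exp(t\xi)x$ lies in $X$
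for small $|t|$, so $|\exp(t\xi)u|^2$ has a local minimum at $t=0$. Thus
$u\perp\lieg\cdot u$, and $u\notin\N(E_m)$ by Proposition~\ref{prop:nullcone}~(1).
As $u\in G\cdot\Phi_m(v)$, also $\Phi_m(v)\notin\N(E_m)$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem 1]
Let $n:=\max_{w\in W}\dim G\cdot w$ and
\[
\mathcal U:=\{w\in V_c\cap W;\ \dim G\cdot w=n\}.
\]
This set is $G$-invariant if $W$ is. If $n=0$, then $G\cdot w=K\cdot w$ is compact
for all $w\in W$, and $\mathcal U=W$.

Let $n\geq1$. Proposition~\ref{prop:criterion} says that
\[
W\setminus\mathcal U=W\cap\bigcap_{m\geq1}\Phi_m^{-1}\bigl(\N(E_m)\bigr).
\]
By Proposition~\ref{prop:nullcone}~(2) this is an intersection of real algebraic
sets, so $\mathcal U$ is Zariski open in $W$. The polynomial map $F|_W$ is not
identically zero. Therefore it is non-zero at some point of the interior of
$V_c\cap W$, and this point belongs to $\mathcal U$. Finally, a non-empty Zariski
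open subset of $W$ is dense in the Euclidean topology.
\end{proof}

\begin{remark}
The same formula, with $W$ replaced by the algebraic set
$\{v\in V;\ \dim G\cdot v\leq n\}$, shows for each $n\geq1$ that the closed orbits
of dimension $n$ form a Zariski open subset of that set. So $V_c$ is always a
finite union of Zariski locally closed sets.
\end{remark}

\end{document}
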